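\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\restriction}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\lbd}{<_{\mathrm{bd}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\RO}{RO}

\title[Saturated ideals and the failure of diamond]{Saturated ideals and the failure of diamond at an inaccessible cardinal}
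\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Neria and Zhang used overlapping extenders to violate diamond at an inaccessible cardinal $\theta$ while preserving cofinalities and adding no fast clubs. We strengthen their theorem so that, in addition, every normal measure on $\theta$ extends to a $\theta^+$-saturated normal filter. Hence a $\theta^+$-saturated ideal on an inaccessible $\theta$ does not imply $\diamondsuit(\theta)$, which answers a question of theirs. The degree of saturation is exact in our model. A second construction shows that $\diamondsuit(\theta)$ can fail even when $P_\theta(\gamma)$ carries a $\theta^+$-saturated normal fine ideal for every $\gamma\geq\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be a strongly inaccessible cardinal. Jensen's principle $\diamondsuit(\theta)$ asks for sets $x_\alpha\subseteq\alpha$ such that each $X\subseteq\theta$ satisfies $X\cap\alpha=x_\alpha$ stationarily often. Enough compactness at $\theta$ produces such a sequence: subtlety, and so measurability, suffices by Jensen and Kunen \cite{JK}. Ketonen \cite{Ke} obtained $\diamondsuit(\theta)$ from an ideal on $\theta$ that is $\eta$-saturated for some $\eta<\theta$.

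In the other direction, Woodin showed with Radin forcing that $\diamondsuit(\theta)$ can fail. His construction was carried to the least inaccessible by Golshani \cite{Go}, and was combined with reflection principles in \cite{BN,BZ1}. Ben-Neria and Zhang \cite{BZ2} found a second method, based on Gitik's forcing with overlapping extenders \cite{Gi2}. It negates the following consequence of $\diamondsuit(\theta)$.

\begin{definition}[\cite{BZ2}]
Let $\vec\lambda=\la\lambda_i:i<\theta\ra$ be an increasing sequence of cardinals below $\theta$. The principle $\diamondsuit_{\vec\lambda}(\theta)$ says that there are $g_\gamma\in\prod_{i<\gamma}\lambda_i$, for limit $\gamma<\theta$, such that no $f\in\prod_{i<\theta}\lambda_i$ has $g_\gamma<^*f\uhr\gamma$ for club many $\gamma$. Here $<^*$ is domination on a club of $\gamma$ if $\cf(\gamma)>\omega$, and on a tail of $\gamma$ otherwise.
\end{definition}

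When $\theta$ is measurable in the ground model, a normal measure generates a $\theta^{++}$-saturated filter in their extension \cite[Proposition 6.12]{BZ2}. They ask \cite[Question 7.5]{BZ2} whether $\neg\diamondsuit(\theta)$ is compatible with a $\theta^+$-saturated ideal on an inaccessible $\theta$, and whether it is compatible with a $\theta$-saturated one. Our main result strengthens their main theorem \cite[Theorem 1.3]{BZ2} and answers the first question positively.

\begin{theorem}\label{main}
Assume GCH, and let $\theta$ be an inaccessible limit of $\theta^{++}$-strong cardinals. Then $V$ has a forcing extension $W$ with the following properties.
\begin{enumerate}
\item $\diamondsuit_{\vec\lambda}(\theta)$ fails for an increasing sequence $\vec\lambda$ of regular cardinals such that $\lambda_\alpha=2^\alpha$ for club many $\alpha$. In particular, $\diamondsuit(\theta)$ fails.
\item Cardinals and cofinalities are preserved, and $\theta$ is inaccessible.
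\item Every club of $\theta$ has a club subset lying in $V$.
\item For every normal measure $U$ on $\theta$ in $V$, there is a $\theta^+$-saturated normal ideal $I$ on $\theta$ whose dual filter contains $U$. Forcing with $P(\theta)/I$ preserves (2) and (3) and adds no bounded subsets of $\theta$.
\item There is no $\theta$-saturated ideal on $\theta$.
\end{enumerate}
\end{theorem}

Clauses (1)--(3) are what is proved in \cite[Section 5]{BZ2}, also over a model of GCH. There (1) is stated as the failure of $\diamondsuit_{\vec\beth}(\theta)$. Clauses (4) and (5) are new. The idea for (4) is to embed the forcing into the one defined from the $U$-ultrapowers of the extenders. The quotient has a $\theta^+$-closed part, which we add in advance. This does not change $P(\theta)$, and the remaining quotient is $\theta^+$-c.c.

Clause (4) makes a measurable $\theta$ generically measurable by $\theta^+$-c.c.\ forcing. If cofinalities may change, the same is possible for all degrees of supercompactness at once.

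\begin{theorem}\label{radin}
Let $\theta<\mu$ be supercompact cardinals. In some forcing extension, $\theta$ is inaccessible, $\diamondsuit(\theta)$ fails, and for every $\gamma\geq\theta$ there is a $\theta^+$-saturated normal fine ideal on $P_\theta(\gamma)$.
\end{theorem}

We do not settle the question about $\theta$-saturated ideals.

The sections are arranged as follows.
\begin{enumerate}
\item Section \ref{S:zfc} has two general lemmas on saturated ideals.
\item Section \ref{S:radin} proves Theorem \ref{radin}.
\item Section \ref{S:forcing} develops Gitik's forcing in the generality that we need.
\item Section \ref{S:failure} proves clauses (1)--(3) and (5) of Theorem \ref{main}.
\item Section \ref{S:sat} proves clause (4).
\item Section \ref{S:open} lists open questions.
\end{enumerate}

Ideals are proper and $\theta$-complete, and ideals on $\theta$ contain all singletons. We write $q\geq p$ when $q$ is the stronger condition, and $\lbd$ for domination on a tail.

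\section{ZFC lemmas}\label{S:zfc}

The first lemma is the usual way to obtain an ideal from a generic ultrafilter; compare \cite{Ku}.

\begin{lemma}\label{ideal}
Let $Z$ be $\theta$ or $P_\theta(\gamma)$. Suppose that a $\theta^+$-c.c.\ complete Boolean algebra $\bo$ forces the following.
\begin{enumerate}
\item $\dot F$ is a proper filter in the ground model algebra $P(Z)$.
\item $\dot F$ contains $\{z:\beta\subseteq z\}$ for $\beta<\theta$, and $\{z:\xi\in z\}$ for $\xi\in\bigcup Z$.
\item Every ground model choice function on $Z\setminus\{\emptyset\}$ is constant on a member of $\dot F$.
\end{enumerate}
Then $I=\{A\subseteq Z:\ \Vdash A\notin\dot F\}$ is a $\theta^+$-saturated normal fine ideal. If $Z=\theta$, then $P(\theta)/I$ embeds completely into $\bo$.
\end{lemma}

\begin{proof}
A function into some $\beta<\theta$ is a choice function on $\{z:\beta\subseteq z\}$. So $\dot F$ is an ultrafilter, and it is $\theta$-complete and normal for ground model sequences. Thus $I$ is a normal fine ideal. The map $A\mapsto\|A\in\dot F\|$ embeds $P(Z)/I$ into $\bo$, which gives saturation. If $Z=\theta$, a maximal antichain of $P(\theta)/I$ has size at most $\theta$, and its diagonal union is in the dual filter. By normality, $\dot F$ meets the antichain.
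\end{proof}

\begin{lemma}\label{nosat}
Let $b_\alpha\in\prod_{i<\alpha}\lambda_i$ for $\alpha<\theta$. Suppose that for each $g\in\prod_{i<\theta}\lambda_i$ there are club many $\alpha$ such that $b_\alpha(i)\neq g(i)$ for all large $i<\alpha$. Then $\theta$ carries no $\theta$-saturated ideal.
\end{lemma}

\begin{proof}
Otherwise there is a normal one, by Solovay \cite{So}. Let $k$ be its generic ultrapower map, and let $\dot b$ name $k(\la b_\alpha:\alpha<\theta\ra)(\theta)\in\prod_{i<\theta}\lambda_i$. For each $i$, let $g(i)$ be a value that some condition forces for $\dot b(i)$. Since $\theta\in k(C)$ for every club $C$, it is forced that $\dot b(i)\neq g(i)$ for all large $i<\theta$. By the $\theta$-c.c., there is a fixed $i$ for which every condition forces this inequality. This contradicts the choice of $g(i)$.
\end{proof}

\section{Saturated ideals in a Radin forcing extension}\label{S:radin}

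We refer to \cite{Gi1} and \cite[Section 2]{BZ1} for Radin forcing. A measure sequence $\bar U$ on $\theta$ is \emph{derived from} $j$ if $A\in U(\tau)\iff\bar U\uhr\tau\in j(A)$ for all $\tau<\lh(\bar U)$. We use three known facts.
\begin{enumerate}
\item[(R1)] Conditions in $R_{\bar U}$ have the form $s\fr(\bar U,A)$, with $s\in V_\theta$ and $A\in\bigcap\bar U$. Conditions with the same $s$ are compatible. The forcing has the Prikry property. Above a condition mentioning $\bar w$, it is the product of a cone of $R_{\bar w}$ and an upper part.
\item[(R2)] (Mitchell \cite{Mi}.) Consider a sequence of measure sequences whose critical points increase continuously and whose last term is $\bar U$. It is the sequence of an $R_{\bar U}$-generic filter over $V$ iff the following holds for each term $\bar w$ at a limit position: a ground model subset of $V_{\theta(\bar w)}$ is in $\bigcap\bar w$ exactly when it contains a tail of the earlier terms. Here $\theta(\bar w)$ is the critical point of $\bar w$, and terms at other positions have length $0$.
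\item[(R3)] If $\cf(\lh(\bar U))>\theta$, then $\theta$ stays inaccessible. If also $\lh(\bar U)<2^\theta$, then $\diamondsuit(\theta)$ fails in the extension (Woodin; see \cite[Theorem 3.1 and Lemma 2.4]{BZ2}).
\end{enumerate}
The proof adapts the argument that a repeat point preserves measurability \cite{Mi}. Our sequence has no repeat point, but its image under a generic embedding has a measure which behaves like one on ground model sets.

\begin{proof}[Proof of Theorem \ref{radin}]
Start with $V_0$ in which $\mu$ is supercompact and $\theta$ is Laver indestructible \cite{La}. Let $V$ be an extension by $\add(\theta,\mu^+)$. There $\theta$ is supercompact and $2^\theta>\mu$. The measure sequences on $\theta$ of length $\mu$ form a set. So one of them, $\bar U$, is derived from $\gamma$-supercompactness embeddings for arbitrarily large $\gamma$. Let $G\subseteq R_{\bar U}$ be generic over $V$. By (R3), it remains to find the ideals in $V[G]$. Fix $\gamma\geq\theta$.

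Let $k:V_0\to N_0$ witness that $\mu$ is $\max(\gamma,\mu)$-supercompact. Add Cohen subsets of $\theta$ at the coordinates in $k(\mu^+)\setminus k[\mu^+]$. In the resulting model $V[h]$, the embedding lifts to $k:V\to N$, and $k[\gamma]\in N$. Put $\bar U'=k(\bar U)\uhr\mu$. Since $k$ fixes every $A\subseteq V_\theta$ in $V$, such sets satisfy
\begin{equation}\label{repeat}
A\in\textstyle\bigcap\bar U\iff A\in\bigcap\bar U',\qquad\text{and}\qquad A\in\bigcap\bar U\implies A\in k(\bar U)(\mu).
\end{equation}

Let $G'$ be generic over $V[h]$ for $R'=(R_{\bar U'})^N$. By \eqref{repeat} and (R2), the sequence of $G'$ below $\theta$ determines an $R_{\bar U}$-generic filter over $V$. That filter contains $s\fr(\bar U,A)$ whenever $A\in V$ and $s\fr(\bar U',A)\in G'$. Thus $R_{\bar U}$ embeds completely into the completion of the iteration adding $h$ and $G'$. This iteration is $\theta^+$-c.c. So a $\theta^+$-c.c.\ forcing over $V[G]$ adds $h$ and $G'$ which induce the given $G$.

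In $N$, the sequence $k(\bar U)$ is derived from some $k(\gamma)$-supercompactness embedding $j:N\to N^*$ with critical point $\theta$. Let $i=j\circ k$ and $x=i[\gamma]$. Then $x\in N^*$, and there it has size less than $i(\theta)$. Let $\Gamma$ be the set of conditions in $i(R_{\bar U})$ of the form
\[
r\fr(i(\bar U),B),\qquad r\in G'.
\]
It is directed. If $p=s\fr(\bar U,A)\in G$, then \eqref{repeat} gives $\bar U'\in j(A)=i(A)$ and $i(A)\cap V_\theta=A\in\bigcap\bar U'$. So $i(p)$ has an extension in $\Gamma$. Consequently
\[
F=\{\dot X^G\subseteq P_\theta(\gamma):\text{ some member of }\Gamma\text{ forces }x\in i(\dot X)\}
\]
is a proper filter on the subsets of $P_\theta(\gamma)$ in $V[G]$. It satisfies clause (2) of Lemma \ref{ideal}.

Let $\dot f$ name a choice function, and work in $N^*$. For $r\in R'$ and $y\in x$, the Prikry property gives $r'\geq r$ and $B_{r,y}$ such that $r'\fr(i(\bar U),B_{r,y})$ decides whether $i(\dot f)(x)=y$. There are fewer than $i(\theta)$ pairs, so the intersection $B$ of these sets is in $\bigcap i(\bar U)$. By the product decomposition, for densely many $r\in R'$ the condition $r\fr(i(\bar U),B)$ forces a value for $i(\dot f)(x)$. Some such $r$ is in $G'$, and the value is $i(\xi)$ for some $\xi<\gamma$. Then $\dot f^G$ equals $\xi$ on a set in $F$. Now apply Lemma \ref{ideal} in $V[G]$.
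\end{proof}

\section{Forcing with systems of overlapping extenders}\label{S:forcing}

From now on the hypotheses of Theorem \ref{main} are in force. Fix $\theta^{++}$-strong cardinals $\kappa_i<\theta$, for $i<\theta$, with
\[
\kappa_i>\kb_i:=\sup(\{\omega\}\cup\{\kappa_l:l<i\}).
\]
Fix also $j_i:V\to M_i$ with critical point $\kappa_i$ such that $j_i(\kappa_i)>\theta^+$, $H(\theta^{++})\subseteq M_i$ and ${}^{\kappa_i}M_i\subseteq M_i$.

The forcing below is Gitik's \cite{Gi2}, written with Merimovich's presentation of extenders \cite{Me}, as in \cite{Ji,BZ2}. The arguments of this section adapt those papers. We must apply them to reflections and to ultrapowers of the extenders, and we need a more uniform way of capturing dense sets. We therefore work from axioms and give the proofs.

If $\pi$ is an order preserving map on ordinals and $\dom f\subseteq\dom\pi$, write $\pi_*f=f\circ\pi^{-1}$.

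\begin{definition}
We define \emph{systems of length $\delta\leq\theta$} by recursion. Each system $e$ has an ordinal \emph{width} $\lambda(e)$.

For a set of ordinals $d$, an \emph{object} $\nu\in\Ob_i(d)$ consists of a system $e^\nu\in V_{\kappa_i}$ of length $i$ and an order preserving map, also called $\nu$, from a subset of $d$ of size less than $\kappa_i$ into $\lambda(e^\nu)$. Restriction and $\pi_*$ act on the map and keep the system. They act pointwise on sets of objects and on families of such sets.

A system $e$ of length $\delta$ assigns a $\kappa_i$-complete ultrafilter $e_i(d)$ on $\Ob_i(d)$ to each $i<\delta$ and $d\in[\lambda(e)]^{\leq\kappa_i}$, subject to three axioms. ``Almost all'' refers to these ultrafilters.
\begin{enumerate}
\item[(E1)] If $d\subseteq d'$, restriction to $d$ projects $e_i(d')$ to $e_i(d)$.
\item[(E2)] If $c\subseteq d$ and $|c|\leq\kb_i$, almost all $\nu\in\Ob_i(d)$ are \emph{faithful on $c$}. This means that $c\subseteq\dom\nu$, and $\nu_*(e_l(b))=e^\nu_l(\nu[b])$ for all $l<i$ and $b\in[c]^{\leq\kappa_l}$.
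\item[(E3)] If $h(\nu)<\lambda(e^\nu)$ for almost all $\nu\in\Ob_i(d)$, there is $\tau<\lambda(e)$ with $h(\nu\uhr d)=\nu(\tau)$ for almost all $\nu\in\Ob_i(d\cup\{\tau\})$.
\end{enumerate}
\end{definition}

When a function defined on $\Ob_i(d)$ is applied to an object with a larger domain, we mean that the object is first restricted to $d$. By (E1), the meaning of ``almost all'' is then the same for all large enough $d$.

Note that $|\Ob_i(d)|\leq\kappa_i$ when $|d|\leq\kappa_i$. By induction, being a system of length $\delta$ is absolute between two models with the same $\kb_\delta$-sequences of ordinals.

\begin{lemma}\label{exist}
There is a system $E$ of length $\theta$ and width $\theta^+$ such that, at each level $i$, for almost all $\nu$ the width $\lambda(e^\nu)$ is a regular cardinal above $\kb_i^+$.
\end{lemma}

\begin{proof}
Suppose that $E\uhr i$ is a system. By GCH it lies in $H(\theta^{++})$, so it is a system in $M_i$. For $d\in[\theta^+]^{\leq\kappa_i}$, let $\nu_d\in j_i(\Ob_i(d))$ have system $E\uhr i$ and map $(j_i\uhr d)^{-1}$. Put $X\in E_i(d)$ iff $\nu_d\in j_i(X)$.

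Axiom (E1) and the assertion about widths are immediate. For (E2), we have $j_i(c)=j_i[c]$, and $j_i(E_l(b))=(j_i\uhr b)_*E_l(b)$, since these sets have size less than $\kappa_i$. For (E3), take $\tau=j_i(h)(\nu_d)$.
\end{proof}

\begin{definition}
Let $e$ have length $\delta$. A condition $p\in\po(e)$ has a \emph{stem}, consisting of a finite \emph{support} $s(p)\subseteq\delta$ and a system $e^{p,i}\in V_{\kappa_i}$ of length $i$ for each $i\in s(p)$. The support cuts $\delta$ into \emph{blocks} $[\beta,\beta')$. Such a block is \emph{governed} by $e^{p,\beta'}$, or by $e$ if $\beta'=\delta$. At each level $l$ of a block governed by $a$, the condition has the following data.
\begin{enumerate}
\item A \emph{Cohen part} $f^p_l:d^p_l\to\kappa_l$, with $d^p_l\in[\lambda(a)]^{\leq\kappa_l}$. The set $d^p_l$ includes the union $c^p_l$ of the earlier domains in the block.
\item If $l\notin s(p)$, a set $A^p_l\in a_l(d^p_l)$ of objects that are faithful on $c^p_l$ with respect to $a$.
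\end{enumerate}
Let $d(p)$ be the union of the domains in the last block.

A \emph{direct extension} $q\geq^*p$ has the same stem, and satisfies $f^q_l\supseteq f^p_l$ and $A^q_l\uhr d^p_l\subseteq A^p_l$ wherever these are defined.

Let $i\notin s(p)$ and $\nu\in A^p_i$. The \emph{one-point extension} $p^{+\nu}$ adds $i$ to the support, with system $e^\nu$. Below $i$ it is $\nu_*(p\uhr i)$, where $\nu_*$ acts only on the last block of $p\uhr i$. Its Cohen part at $i$ is $f^p_i\oplus\nu$, the result of overwriting $f^p_i$ by $\nu$. Above $i$ nothing changes. The order $\geq$ is generated by the two kinds of extension.

Write $p^\nu$ for the part of $p^{+\nu}$ from level $i$ on, including $e^\nu$. Then $r\fr p^\nu$ is a condition for every $r\in\po(e^\nu)$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\nu\in\Ob_i(d)$ is faithful on $c$, then $\nu_*$ is an isomorphism, for both orders, from $\{r\in\po(e\uhr i):d(r)\subseteq c\}$ onto $\{r\in\po(e^\nu):d(r)\subseteq\nu[c]\}$. In particular, one-point extensions are conditions.
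\item Every $q\geq p$ directly extends a condition obtained from $p$ by one-point extensions at the levels of $s(q)\setminus s(p)$, taken in any prescribed order. Hence $\{p^{+\nu}:\nu\in A^p_i\}$ is predense above $p$. If $i\in s(p)$, the forcing above $p$ is the product of $\po(e^{p,i})$ above $p\uhr i$ and an upper part.
\item Two conditions with the same stem and compatible Cohen parts have a common direct extension whose Cohen parts are the unions.
\item A $\leq^*$-increasing sequence of length less than $\kappa_i$ that is constant below $i$ has an upper bound with the same part below $i$. If $i$ is in the support, length $\kappa_i$ is also allowed.
\item $\po(e)$ is $\kb_\delta^{++}$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Faithfulness says that $\nu_*$ preserves large sets in both directions. It follows that a lower object $\rho$ is faithful on $b\subseteq c$ iff $\nu_*\rho$ is faithful on $\nu[b]$. The map $\nu_*$ commutes with both kinds of extension. Since $d(r)$ never shrinks along a chain of extensions, it preserves the order in both directions.

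(2) If $q\geq^*p$ and $\nu\in A^q_i$, then $q^{+\nu}\geq^*p^{+\nu}$. One-point extensions in different blocks commute. If $l<i$ lie in one block, $\rho\in A^p_l$ and $\nu\in A^p_i$, then
\[
(p^{+\rho})^{+\nu}=(p^{+\nu})^{+\nu_*\rho},
\]
and every object available at level $l$ of $p^{+\nu}$ has the form $\nu_*\rho$. These rules let us reorder any chain of extensions.

(3), (4) Take unions of the Cohen parts, intersect the preimages of the large sets under restriction, and shrink by (E2).

(5) There are at most $\kb_\delta$ possibilities for the stem and the part below the last block. By GCH and the $\Delta$-system lemma, (3) applies to two of any $\kb_\delta^{++}$ conditions.
\end{proof}

By (E1) and (E2), the Cohen parts from any level on can be enlarged at will in a direct extension, within the size bounds and after making the domains increase. A generic $G\subseteq\po(e)$ determines, for each $i<\delta$, a system $e^i$ and a generic
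\[
G_i=\{p\uhr i:p\in G,\ i\in s(p)\}\subseteq\po(e^i).
\]

\subsection{The Prikry property and uniform capturing}

\begin{lemma}\label{integrate}
If $r_\nu\in\po(e^\nu)$ for almost all $\nu\in\Ob_i(d)$, then there is $r\in\po(e\uhr i)$ such that $\nu_*r=r_\nu$ for almost all $\nu\in\Ob_i(d\cup d(r))$.
\end{lemma}

\begin{proof}
Collapse $d(r_\nu)$ to its order type $\zeta<\kb_i^+$. There are fewer than $\kappa_i$ possibilities for the resulting copy of $r_\nu$, so it is almost everywhere constant. For $\xi<\zeta$, (E3) gives $\tau_\xi$ such that $\nu(\tau_\xi)$ is the $\xi$th element of $d(r_\nu)$ almost everywhere. Almost all $\nu$ satisfy all of these equations and are faithful on $\{\tau_\xi:\xi<\zeta\}$. For such $\nu$, the condition $r=\nu_*^{-1}r_\nu$ does not depend on $\nu$.
\end{proof}

\begin{lemma}\label{fusion}
Let $p\in\po(e)$ and $\beta\leq\delta$, and let each $D_i\subseteq\po(e)$ be closed under direct extension. There is $q\geq^*p$, agreeing with $p$ below $\beta$, with the following property for all $i\in[\beta,\delta)\setminus s(p)$, $\nu\in A^q_i$ and $r\in\po(e^\nu)$:
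\[
\text{if }r\fr u\in D_i\text{ for some }u\geq^*q^\nu,\text{ then }r\fr q^\nu\in D_i.
\]
The property passes to direct extensions of $q$.
\end{lemma}

\begin{proof}
Treat the levels $i\geq\beta$ in increasing order, changing nothing below $i$ at stage $i$. At a limit stage $i$ the levels below $i$ are final. The other levels have been changed fewer than $\kappa_i$ times, so we can take a bound as in Lemma \ref{basic}(4).

At a stage $i\notin s(p)$, we extend the Cohen part $f$ at level $i$ and the part $w$ above $i$ in $\kappa_i$ steps. Each step considers a pair $(\nu,r)$ with $\nu\in\Ob_i(\dom f)$ and $r\in\po(e^\nu)$. Suppose that $r\fr(e^\nu,f\oplus\nu)\fr w$ has a direct extension $r\fr(e^\nu,f')\fr w'$ in $D_i$. Then replace $w$ by $w'$, and $f$ by $f\cup f'\uhr(\dom f'\setminus\dom f)$. The new $f$ satisfies $f\oplus\nu=f'$.

Bounds exist at limit steps, since the ultrafilters above $i$ are $\kappa_i^+$-complete. Objects have domains of size less than $\kappa_i$, so bookkeeping ensures that every pair for the final $f$ is considered. Finish the stage by replacing $A_i$ with its preimage in $\Ob_i(\dom f)$.

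Let $q$ be the result. If $r\fr u\in D_i$ and $u\geq^*q^\nu$, then $u$ was available when $(\nu,r)$ was considered. So we entered $D_i$ at that step, and $r\fr q^\nu\in D_i$. The last assertion is immediate.
\end{proof}

Call an open set $D$ \emph{inductive} if $p\in D$ whenever, for some $i\notin s(p)$, all $p^{+\nu}$ with $\nu\in A^p_i$ lie in $D$.

\begin{lemma}\label{prikry}
If $D^0,D^1$ are inductive and $D^0\cup D^1$ is dense, then every condition has a direct extension in $D^0\cup D^1$.
\end{lemma}

\begin{proof}
Call a counterexample \emph{bad}. Call $p$ \emph{$(n,\beta)$-bad} if every condition obtained from it by at most $n$ one-point extensions at levels $\geq\beta$ is bad. These properties pass to direct extensions. We show by induction on $n$ that, for all $\beta$, every bad $p$ has an $(n,\beta)$-bad direct extension agreeing with it below $\beta$. This is trivial for $n=0$.

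For the successor step, obtain $q$ by applying Lemma \ref{fusion} above $\beta$ for $D^0$ and then for $D^1$. Suppose that at some level $i\geq\beta$, almost no $q^{+\nu}$ is bad. Then there is $m<2$ such that, for almost all $\nu$, some $r_\nu\geq^*\nu_*(q\uhr i)$ has $r_\nu\fr q^\nu\in D^m$. Apply Lemma \ref{integrate} in the system governing $i$ to get $r$. By Lemma \ref{basic}(1), $r\geq^*q\uhr i$. Take $q'\geq^*q$ with $q'\uhr i=r$ and $\nu_*r=r_\nu$ for all $\nu\in A^{q'}_i$. All the conditions $(q')^{+\nu}$ lie in $D^m$. So $q'\in D^m$, although $p$ is bad.

We may therefore shrink the large sets of $q$ so that all its one-point extensions at levels $\geq\beta$ are bad. Apply Lemma \ref{fusion} once more, with $D_i$ the set of $(n,i+1)$-bad conditions, to get $q''$. By the induction hypothesis and the property in that lemma, every one-point extension of $q''$ at a level $i\geq\beta$ is $(n,i+1)$-bad. Since the lowest level may be taken first, $q''$ is $(n+1,\beta)$-bad.

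By Lemma \ref{basic}(4), a bad condition has a direct extension that is $(n,0)$-bad for all $n$. Every extension of the latter is bad, which contradicts density.
\end{proof}

For limit $\delta$, write $x\sqsubseteq p$ if $f^x_l\subseteq f^p_l$ for all large $l<\delta$. Call a set \emph{small} if it has size at most $\kb_\delta$, and size less than $\kb_\delta$ in case $\kb_\delta$ is regular. For $i<\delta$, a union of $\kappa_i$ small sets is small.

\begin{proposition}\label{capture}
Let $\delta$ be a limit and $p\in\po(e)$. Let $\dot x_i$ name a subset of $\kappa_i$ for $i<\delta$, and let $D_\xi$ be dense open for $\xi<\kb_\delta$. There is $q\geq^*p$ such that the following hold for all $i\notin s(q)$ and $\nu\in A^q_i$.
\begin{enumerate}
\item[(a)] For some $\po(e^\nu)$-name $\dot x_\nu$, every condition $r\fr q^\nu$ forces $\dot x_i=\dot x_\nu$.
\item[(b)] For each $\xi<\kappa_i$, some small subset of $\{x\in D_\xi:x\sqsubseteq q\}$ is predense above $r\fr q^\nu$ for every $r\in\po(e^\nu)$.
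\end{enumerate}
In particular, each $D_\xi$ has a small subset that is predense above $q$. Moreover, every subset of $\kappa_i$ in $V[G]$ belongs to $V[G_i]$.
\end{proposition}

\begin{proof}
The conditions forcing a given sentence form an inductive set. By Lemma \ref{prikry}, every sentence is decided by a direct extension. For dense open $D$, consider the conditions $y$ above which some small subset of $\{x\in D:x\sqsubseteq y\}$ is predense. They form an inductive set $D'\supseteq D$, so $D'$ is also reached by direct extensions.

Take any condition with $i$ in its support, with system $a$ at $i$ and upper part $u$. Go through the triples $(r,\alpha,\xi)\in\po(a)\times\kappa_i\times\kappa_i$. For each triple, directly extend $r\fr u$ to a member $r'\fr u'$ of $D'_\xi$ that decides whether $\alpha\in\dot x_i$, and continue with $u'$. There are $\kappa_i$ steps, so Lemma \ref{basic}(4) gives a final upper part $u^*$.

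For fixed $\alpha$ and $\xi$, the conditions $r'$ are dense in $\po(a)$. Their decisions define the name required in (a) for $u^*$, and the union of their small sets is as required in (b). This already proves the last assertion. These properties of an upper part pass to direct extensions, so Lemma \ref{fusion} gives $q$. For the remaining assertion, fix $i\notin s(q)$ with $\xi<\kappa_i$, and take the union of the sets in (b) over $\nu\in A^q_i$.
\end{proof}

\begin{corollary}\label{tame}
$\po(e)$ preserves cofinalities. If $e$ has length $\theta$, then $\theta$ stays inaccessible, and every new club of $\theta$ contains a ground model club.
\end{corollary}

\begin{proof}
Use induction on $\delta$. If $\delta=i+1$, the forcing is densely often a product of a cone in some $\po(e^i)$, of size less than $\kappa_i$, and the poset of partial functions from $\lambda(e)$ to $\kappa_i$ of size at most $\kappa_i$. The second factor is $\kappa_i^+$-closed and preserves cofinalities by GCH. So the product preserves them.

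Let $\delta$ be a limit and $\chi$ regular. If $\chi<\kb_\delta$, a short cofinal subset of $\chi$ would lie in some $V[G_i]$, against the induction hypothesis. If $\chi$ is $\kb_\delta$ or $\kb_\delta^+$, Proposition \ref{capture} confines each value of a short sequence in $\chi$ to a small set, so the sequence is bounded. Larger $\chi$ are covered by the chain condition.

Let $\delta=\theta$. Subsets of $\kappa_i$ lie in the small extension $V[G_i]$, so $\theta$ stays a strong limit. By Proposition \ref{capture}, each function from $\theta$ to $\theta$ is bounded by a ground model function. Apply this to the function giving the next point of a club, and take the closure points of the bound.
\end{proof}

\section{The failure of $\diamondsuit_{\vec\lambda}(\theta)$}\label{S:failure}

Lemma \ref{local} and Proposition \ref{fail} follow the argument of \cite[Section 5]{BZ2}.

Let $G\subseteq\po(e)$ be generic, and put $\lambda_i=\lambda(e^i)$. If $i=i_0<\dots<i_n$ lists $s(q)\setminus i$, let $t^q_i$ be the partial function $f^q_{i_0}\circ\dots\circ f^q_{i_n}$. It grows when $q$ is extended, because a one-point extension at $l>i$ replaces one factor $f$ by $(f\circ\nu^{-1})\circ(f_l\oplus\nu)\supseteq f$. For $\tau<\lambda(e)$, put $t^G_\tau(i)=t^q_i(\tau)$ if this is defined and less than $\lambda_i$ for some $q\in G$. Otherwise put $t^G_\tau(i)=0$.

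If $i$ is above $s(p)$, $\nu\in A^p_i$, $p^{+\nu}\in G$ and $\tau\in\dom\nu$, the definition gives
\begin{equation}\label{thread}
t^G_\tau(i)=\nu(\tau)\qquad\text{and}\qquad t^G_\tau\uhr i=t^{G_i}_{\nu(\tau)}.
\end{equation}
Objects preserve order. So for limit $\delta$, density gives $t^G_\sigma\lbd t^G_\tau$ whenever $\sigma<\tau$.

We use the following observation twice.
\begin{enumerate}
\item[$(*)$] Suppose that $\cf(\lambda(e))>\delta$, and that $h_i(\nu)<\lambda(e^\nu)$ for $i$ above $s(q)$ and $\nu\in A^q_i$. Then there are $\tau$ and $q'\geq^*q$ with $\nu(\tau)>h_i(\nu)$ for all such $i$ and all $\nu\in A^{q'}_i$.
\end{enumerate}
Indeed, represent $h_i$ by $\tau_i$ using (E3), and take $\tau$ above all the $\tau_i$. Add $\tau_i$ and $\tau$ to the domain at level $i$, and shrink the large sets.

Call $p$ \emph{regular} if $\lambda(e^\nu)$ is a regular cardinal above $\kb_i^+$ for all $i\notin s(p)$ and $\nu\in A^p_i$. Extensions and lower parts of regular conditions are regular.

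\begin{lemma}\label{local}
Let $e$ have limit length $\delta$ and regular width above $\kb_\delta^+$. If a regular $p$ forces $\dot g\in\prod_{i<\delta}\dot\lambda_i$, then $p\Vdash\dot g\lbd\dot t_\sigma$ for some $\sigma<\lambda(e)$.
\end{lemma}

\begin{proof}
Above any extension of $p$, take $q$ as in Proposition \ref{capture}(a) for the names $\dot g(i)$. By the $\kb_i^{++}$-c.c.\ of $\po(e^\nu)$, there is $h_i(\nu)<\lambda(e^\nu)$ with $q^{+\nu}\Vdash\dot g(i)\leq h_i(\nu)$. By $(*)$ and \eqref{thread}, an extension of $q$ forces $\dot g\lbd\dot t_\tau$ for some $\tau$. A maximal antichain of such conditions above $p$ has size at most $\kb_\delta^+$. Take $\sigma$ above the corresponding ordinals $\tau$.
\end{proof}

Let $\po=\po(E)$, with $E$ from Lemma \ref{exist}. From now on $G\subseteq\po$ contains a regular condition with empty support, and $t_\tau=t^G_\tau$. Each $\lambda_i$ is then regular, and $\kb_i^+<\lambda_i<\kappa_i$.

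\begin{proposition}\label{fail}
In $V[G]$, $\diamondsuit_{\vec\lambda}(\theta)$ fails, and $2^\alpha=\lambda_\alpha$ whenever $\alpha=\kb_\alpha<\theta$.
\end{proposition}

\begin{proof}
Let $\dot g_\gamma$ name a member of $\prod_{i<\gamma}\dot\lambda_i$ for each limit $\gamma<\theta$. Code it as a subset of $\kappa_\gamma$. Above any regular condition, take $q$ as in Proposition \ref{capture}(a). For limit $\gamma$ above $s(q)$ and $\nu\in A^q_\gamma$, Lemma \ref{local} for $e^\nu$ gives $h_\gamma(\nu)<\lambda(e^\nu)$ such that
\[
q^{+\nu}\Vdash\dot g_\gamma\lbd t^{\dot G_\gamma}_{h_\gamma(\nu)}.
\]
Take $\tau$ and $q'$ from $(*)$. By \eqref{thread}, $q'$ forces $\dot g_\gamma\lbd\dot t_\tau\uhr\gamma$ for all these $\gamma$. So $\diamondsuit_{\vec\lambda}(\theta)$ fails.

Let $\alpha=\kb_\alpha$. The functions $t^{G_\alpha}_\sigma$, for $\sigma<\lambda_\alpha$, are distinct, so $2^\alpha\geq\lambda_\alpha$. Every subset of $\alpha$ is added by $\po(e^\alpha)$, which has size $\lambda_\alpha$ and is $\alpha^{++}$-c.c. Counting nice names under GCH gives $2^\alpha\leq\lambda_\alpha$.
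\end{proof}

\begin{proposition}\label{exact}
In $V[G]$, there is no $\theta$-saturated ideal on $\theta$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{nosat} for $b_\alpha=t_\alpha\uhr\alpha$. Let $g=\dot g^G\in\prod_{i<\theta}\lambda_i$. By Proposition \ref{capture}(a) and the chain condition, densely many $q$ are such that each $q^{+\nu}$ at level $i$ leaves at most $\kb_i^+$ values for $\dot g(i)$. Represent these values by (E3). We obtain $q\in G$ and a ground model sequence of sets $Z_i\in[\theta^+]^{<\kappa_i}$ such that, for $i$ above $s(q)$ and $\nu\in A^q_i$,
\[
Z_i\cup\{i\}\subseteq\dom\nu\qquad\text{and}\qquad q^{+\nu}\Vdash\dot g(i)\in\nu[Z_i].
\]
Thus $g(i)\in\{t_\tau(i):\tau\in Z_i\}$ for these $i$.

Club many limit $\alpha$ above $s(q)$ satisfy $Z_i\cap\theta\subseteq\alpha$ for all $i<\alpha$. Fix one, and take $\nu\in A^q_\alpha$ with $q^{+\nu}\in G$. Its domain contains $\alpha$ and includes $Z_i$ for all large $i<\alpha$. By density, some $r\in G_\alpha$ has $\nu[Z_i\cup\{\alpha\}]\subseteq\dom\rho$ for all large $i<\alpha$ and all $\rho\in A^r_i$. Objects are injective and $\alpha\notin Z_i$. So \eqref{thread}, applied to $G$ and to $G_\alpha$, gives $t_\alpha(i)\neq t_\tau(i)$ for all large $i<\alpha$ and all $\tau\in Z_i$.
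\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for clause (4)]
Let $G\times H$ be generic for $\po\times\add(\theta^+,1)$, with $G$ as above, and put $W=V[G\times H]$. The model $V[H]$ satisfies GCH and has the same cofinalities and $\theta$-sequences as $V$. So $E$ is still a system there, and it defines the same poset $\po$. Apply Corollary \ref{tame} and Propositions \ref{fail} and \ref{exact} over $V[H]$.
\end{proof}

We also record that
\begin{equation}\label{same}
P(\theta)^W=P(\theta)^{V[G]}.
\end{equation}
Indeed, by Proposition \ref{capture} in $V[H]$, each subset of $\theta$ in $W$ has a nice $\po$-name of size at most $\theta$. Such a name belongs to $V$.

\section{Saturation when $\theta$ is measurable}\label{S:sat}

\subsection{The closed part of the forcing}

For a set of ordinals $Y$, let $\co(Y)$ consist of the sequences $k=\la k_l:l<\theta\ra$ in which $k_l$ is a partial function from $Y$ to $\kappa_l$ of size at most $\kappa_l$. We say that $k'$ extends $k$, and write $k\sqsubseteq k'$, if $k_l\subseteq k'_l$ for all large $l$. Considering the Cohen parts modulo bounded sets is a familiar device at singular lengths; compare \cite{BHU}.

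\begin{lemma}\label{closed}
If $|Y|=\theta^+$, then $\co(Y)$ is forcing equivalent to $\add(\theta^+,1)$.
\end{lemma}

\begin{proof}
Let $\la k^\xi:\xi<\zeta\ra$ be increasing, with $\zeta\leq\theta$. Choose strictly increasing $\beta_\xi<\theta$ such that $k^\eta_l\subseteq k^\xi_l$ for $\eta<\xi$ and $l\geq\beta_\xi$. Then $k_l=\bigcup\{k^\xi_l:\beta_\xi\leq l\}$ defines an upper bound. So $\co(Y)$ is $\theta^+$-closed. It is also separative, atomless and of size $\theta^+$. Under GCH, every such preorder is equivalent to $\add(\theta^+,1)$; see \cite[Section 14]{Cu}.
\end{proof}

Let $e$ have length $\theta$. For $p\in\po(e)$, let $\tl(p)\in\co(\lambda(e))$ list the Cohen parts of $p$ above $s(p)$, with empty entries elsewhere. This map preserves order. If $\tl(p)\sqsubseteq k$, then some $q\geq^*p$ has $k\sqsubseteq\tl(q)$. So $\tl$ is a projection. For a generic $K\subseteq\co(\lambda(e))$, the quotient is $\po(e)/K=\{p:\tl(p)\in K\}$.

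\begin{proposition}\label{cc}
For every system $e$ of length $\theta$, the quotient $\po(e)/K$ is $\theta^+$-c.c.\ in $V[K]$.
\end{proposition}

\begin{proof}
Let $k$ force that $\dot{\mathcal A}$ is a maximal antichain of the quotient. Let $D$ consist of the $x\in\po(e)$ for which one of the following holds:
\begin{itemize}
\item $\tl(x)$ is incompatible with $k$;
\item $k\sqsubseteq\tl(x)$, and there is $y_x\leq x$ with $\tl(x)\Vdash y_x\in\dot{\mathcal A}$.
\end{itemize}
Since $\tl$ is a projection, $D$ is dense open. Take $q$ with empty support and $k\sqsubseteq\tl(q)$ that satisfies Proposition \ref{capture}(b) for $D_0=D$. Let $X\subseteq D$ be the union of the resulting small sets over all $i$ and $\nu$. Then $|X|\leq\theta$. Each $x\in X$ has $\tl(x)\sqsubseteq\tl(q)$. Hence the second alternative holds for $x$, and $\tl(q)\Vdash y_x\in\dot{\mathcal A}$.

It suffices to show that $\tl(q)$ forces $\{y_x:x\in X\}$ to be predense in the quotient. Suppose that $k'\sqsupseteq\tl(q)$ forces $p$ into the quotient. Take $p'\geq p$ with $k'\sqsubseteq\tl(p')$. Choose $i$ above $s(p')$ such that $f^q_l\subseteq f^{p'}_l$ for all $l\geq i$. Shrink $p'$ so that $A^{p'}_l\uhr d^q_l\subseteq A^q_l$ for these $l$, and pick $\nu\in A^{p'}_i$.

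Now $(p')^{+\nu}$ directly extends $r\fr q^\nu$, where $r$ is its own part below $i$. So it has a common extension $z$ with some $x\in X$. Then $\tl(z)$ extends $k'$ and forces that $p$ and $y_x$ are compatible in the quotient.
\end{proof}

\subsection{The ultrapower of the system}

Let $U$ be a normal measure on $\theta$ in $V$, with ultrapower map $j:V\to M$. Put
\[
E^*=j(E)\uhr\theta,\qquad\po^*=\po(E^*),\qquad O=j[\theta^+],\qquad Y=j(\theta^+)\setminus O.
\]
Since ${}^\theta M\subseteq M$, $E^*$ is a system in $V$, of width $j(\theta^+)$. For the same reason, $\po^*$ is the $U$-ultraproduct of the posets $\po(E\uhr\alpha)$. By GCH, $|Y|=\theta^+$.

For $i<\theta$ and $d\in[\theta^+]^{\leq\kappa_i}$, we have $E^*_i(j[d])=(j\uhr d)_*E_i(d)$. We therefore identify $E$ with the restriction of $E^*$ to $O$. Correspondingly, we identify $\po$ with $\{p\in\po^*:d(p)\subseteq O\}$, by
\[
p\mapsto j(p)\uhr\theta=[\alpha\mapsto p\uhr\alpha]_U.
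\]

Restricting the last block to $O$ gives a map $p^*\mapsto p^*|O$ from $\po^*$ to $\po$ which is the identity on $\po$. It preserves direct extensions and commutes with one-point extensions below the last block. In the last block, $(p^*)^{+\nu}|O\geq^*(p^*|O)^{+\nu\uhr O}$. So it preserves order, and members of $\po$ that are compatible in $\po^*$ are compatible in $\po$.

Let $\tl_Y(p^*)\in\co(Y)$ be the restriction of $\tl(p^*)$ to $Y$. A one-point extension sends the coordinates in $O$ and in $Y$ into the same ordinal $\lambda(e^\nu)$, where an extension in $\po$ may already have assigned Cohen values. The next lemma shows that collisions can be avoided.

\begin{lemma}\label{reduce}
For each $p^*\in\po^*$ there is $p\in\po$ with the following property. If $q\geq p$ in $\po$ and $h\sqsupseteq\tl_Y(p^*)$ in $\co(Y)$, then $p^*$ and $q$ have a common extension $q^*$ with $h\sqsubseteq\tl_Y(q^*)$.
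\end{lemma}

\begin{proof}
Write $d_i$ and $A_i$ for the data of $p^*$. For $i$ above $s(p^*)$, let $B_i$ be the set of $\nu\in\Ob_i(d_i\cap O)$ such that
\[
\forall Z\in[\lambda(e^\nu)]^{\leq\kb_i}\ \exists\nu^*\in A_i\ \bigl(\nu^*\uhr O=\nu\ \text{ and }\ \nu^*[Y]\cap Z=\emptyset\bigr).
\]
We claim that $B_i\in E_i(d_i\cap O)$. Otherwise choose a counterexample $Z_\nu$ for almost every $\nu$. By $\kb_i$ applications of (E3) for $E$, there is $Z\in[O]^{\leq\kb_i}$ with $Z_\nu\subseteq\nu[Z]$ almost everywhere. By (E1) for $E^*$, there is $\rho\in\Ob_i(d_i\cup Z)$ such that $\nu^*=\rho\uhr d_i$ is in $A_i$ and $Z_{\nu^*\uhr O}\subseteq\rho[Z]$. Since $\rho$ is injective, $\nu^*[Y]$ misses $\rho[Z]$. This contradicts the choice of $Z_{\nu^*\uhr O}$.

Let $p$ be $p^*|O$ with its large sets above the support shrunk to the $B_i$. Let $q\geq p$. By Lemma \ref{basic}(2), $q$ directly extends a condition $\bar p$ obtained from $p$ by one-point extensions below the last block, followed by objects $\nu_m\in B_{i_m}$ at levels $i_1<\dots<i_n$ above $s(p)$. Put $Z_m=d(q\uhr i_m)$. This is a subset of $\lambda(e^{\nu_m})$ of size at most $\kb_{i_m}$. Choose $\nu^*_m\in A_{i_m}$ for $\nu_m$ and $Z_m$ as in the definition of $B_{i_m}$. Apply the same lower extensions to $p^*$, and then $\nu^*_1,\dots,\nu^*_n$. Call the result $\bar p^*$.

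The conditions $\bar p^*$ and $q$ have the same stem. Each Cohen part of $\bar p^*$ is that of $\bar p$, together with values coming from coordinates in $Y$. In the block ending at $i_m$, these extra values sit on $\nu^*_m[Y]$, which misses $Z_m$. In the last block they sit on $Y$, which misses $d(q)$. So the Cohen parts of $\bar p^*$ and $q$ are compatible.

Lemma \ref{basic}(3) gives a common extension whose tail on $Y$ agrees with $\tl_Y(p^*)$ at all large levels. Enlarge its Cohen parts at all large levels to include $h$.
\end{proof}

\begin{corollary}\label{quotient}
In $W$ there is a $\theta^+$-c.c.\ complete Boolean algebra $\bo$ whose generic extensions have the form $V[G^*]$, where $G^*\subseteq\po^*$ is generic over $V$ and $G^*\cap\po=G$.
\end{corollary}

\begin{proof}
Let $G^*\subseteq\po^*$ be generic. Let $G'=G^*\cap\po$, and let $H'$ be the filter generated by $\tl_Y[G^*]$. By Lemma \ref{reduce}, $G'\times H'$ meets every dense open subset of $\po\times\co(Y)$ in $V$. Its members are pairwise compatible and it is closed under weakening, so it is a generic filter. Every pair $(p,h)$ is forced into it by a direct extension of $p$ in $\po^*$. Thus $\RO(\po\times\co(Y))$ is a complete subalgebra of $\RO(\po^*)$. By Lemma \ref{closed}, we may regard $G\times H$ as generic for this subalgebra. Let $\bo$ be the quotient.

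Let $K^*$ be the generic for $\co(j(\theta^+))\cong\co(O)\times\co(Y)$ induced by $G^*$. Its second factor is $H'$. Its first factor includes the generic filter generated by $\tl[G']$, and so equals it. Hence we have complete subalgebras
\[
\RO(\co(j(\theta^+)))\subseteq\RO(\po\times\co(Y))\subseteq\RO(\po^*).
\]
By Proposition \ref{cc} for $E^*$, the quotient of the third by the first is $\theta^+$-c.c. That quotient is a two-step iteration with second step $\bo$. So $\bo$ is $\theta^+$-c.c.\ in $W$.
\end{proof}

\subsection{The generic ultrafilter}

\begin{proposition}\label{ultra}
In $V[G^*]$ there is a proper filter $F\supseteq U$ in the algebra $P(\theta)^{V[G]}$ such that every regressive function on $\theta$ in $V[G]$ is constant on a member of $F$.
\end{proposition}

\begin{proof}
Work in $V$. Let $p\in\po$, let $\alpha$ be above $s(p)$, and let $r\in\po(E\uhr\alpha)$. For a sentence $\varphi$ of the forcing language of $\po$, write $(r,p)\Vdash_\alpha\varphi$ if
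\[
\nu_*r\fr p^\nu\Vdash\varphi\quad\text{for almost all }\nu\in\Ob_\alpha(d^p_\alpha\cup d(r)).
\]
This relation has three properties.
\begin{enumerate}
\item[(i)] For fixed $r$, $p$ and $\alpha$, the sentences so forced form a consistent, deductively closed set.
\item[(ii)] The relation persists when $r$ and $p$ are extended, provided that $\alpha$ stays above the support. This follows from (E1), (E2) and Lemma \ref{basic}(1).
\item[(iii)] If $p\Vdash\varphi$, then $(p\uhr\alpha,p)\Vdash_\alpha\varphi$, because $\nu_*(p\uhr\alpha)\fr p^\nu=p^{+\nu}$.
\end{enumerate}

Put $A\in F$ if there are a name $\dot A$ with $\dot A^G=A$, a condition $p\in G$, and a condition $[\alpha\mapsto r_\alpha]_U\in G^*$ such that
\[
\{\alpha:(r_\alpha,p)\Vdash_\alpha\alpha\in\dot A\}\in U.
\]
Both $G$ and $G^*$ are directed, and $[\alpha\mapsto p\uhr\alpha]_U\in G^*$ for each $p\in G$. By (ii), finitely many members of $F$ therefore have common witnesses in which $p$ extends any given member of $G$ and $r_\alpha\geq p\uhr\alpha$ for $U$-most $\alpha$. Now (i) and (iii) show that $F$ is closed under intersections and supersets and omits $\emptyset$. Check names show that $U\subseteq F$.

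Let $\dot h$ be forced to be regressive. Choose $p\in G$ satisfying Proposition \ref{capture}(a) for the names $\dot h(\alpha)$. For $\alpha>0$ above $s(p)$, put
\[
D_\alpha=\{r\in\po(E\uhr\alpha):\exists\xi<\alpha\ \ (r,p)\Vdash_\alpha\dot h(\alpha)=\xi\}.
\]
This set is dense. Indeed, given $r$, clause (a) lets us choose, for almost all $\nu$, some $r_\nu\geq\nu_*r$ such that $r_\nu\fr p^\nu$ decides $\dot h(\alpha)$. The value is almost everywhere constant, as $\alpha<\kappa_\alpha$. Lemma \ref{integrate} gives $r'$ with $\nu_*r'=r_\nu$ almost everywhere. Then $r'\in D_\alpha$, and $r'\geq r$ by Lemma \ref{basic}(1).

The ultraproduct of the sets $D_\alpha$ is dense in $\po^*$, so $G^*$ contains a member $[\alpha\mapsto r_\alpha]_U$ of it. The associated values $\xi_\alpha<\alpha$ form a function in $V$. By normality, they equal a fixed $\xi$ on a set in $U$. Hence $\{\alpha:\dot h^G(\alpha)=\xi\}\in F$.
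\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
By \eqref{same}, Corollary \ref{quotient} and Proposition \ref{ultra}, Lemma \ref{ideal} applies in $W$. It gives a $\theta^+$-saturated normal ideal $I$ whose dual filter contains $U$. It also shows that every extension of $W$ by $P(\theta)/I$ is contained in some $V[G^*]$. By Corollary \ref{tame} for $E^*$, clauses (2) and (3) hold in $V[G^*]$, and so in the intermediate model. Finally, a bounded subset of $\theta$ in $V[G^*]$ lies in some $V[G^*_i]$. The filters $G_i\subseteq G^*_i$ are generic for the same poset, so they are equal, and the set lies in $W$.
\end{proof}

\section{Open questions}\label{S:open}

Kunen \cite{Ku} showed that an inaccessible cardinal $\theta$ can carry a $\theta$-saturated ideal without being measurable. The second half of \cite[Question 7.5]{BZ2} remains.

\begin{question}
Does a $\theta$-saturated ideal on an inaccessible $\theta$ imply $\diamondsuit(\theta)$, or at least $\diamondsuit_{\vec\lambda}(\theta)$ for all $\vec\lambda$?
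\end{question}

By Lemma \ref{nosat}, a counterexample cannot contain a sequence like $\la t_\alpha\uhr\alpha:\alpha<\theta\ra$.

\begin{question}
Can $\diamondsuit(\theta)$ fail at a Mahlo cardinal $\theta$ whose nonstationary ideal, restricted to the regular cardinals, is $\theta^+$-saturated?
\end{question}

\end{document}
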